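\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Gder}{G^{\mathrm{der}}}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
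\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Generic regularity of $G$-valued deformation rings]{A short proof of generic regularity for $G$-valued local deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellovin and Gee showed that local Galois deformation rings of fixed type, with values in a possibly disconnected reductive group, are generically regular, and they found the dimensions of these rings. We give a short proof of their theorem. It covers $l=p$ and $l\ne p$, with or without fixed determinant, and includes reducedness, the complete intersection property and the density of very smooth points in the generic fibre. The main observation is that every Weil--Deligne representation $(\Phi,N)$ lies in the Zariski closure of a sequence of smooth points of the form $(\Phi z^m,N)$.
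\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Both the patching method and the Khare--Wintenberger method of lifting Galois representations rest on a count of dimensions, whose local terms come from deformation rings of fixed type. For general reductive groups the required theorem is due to Bellovin and Gee~\cite{BG}. The purpose of this paper is to simplify its proof. We state the theorem first, and compare the known proofs in Section~\ref{subsec: history}.

Let $K/\Q_p$ and $E/\Q_l$ be finite extensions, where $l=p$ is allowed, and let $\cO$ and $\F$ be the ring of integers and the residue field of~$E$. Let $G$ be a smooth affine $\cO$-group with reductive, possibly disconnected, fibres. Fix $\rhobar:\Gal_K\to G(\F)$, an inertial type~$\tau$ and, when $l=p$, a Hodge type~$\bv$. These determine a framed deformation ring $R_{\rhobar}^{\square,\tau,\bv}$, and a ring $R_{\rhobar}^{\square,\tau,\bv,\psi}$ if we also fix a determinant $\psi:\Gal_K\to\Gab(\cO)$. A closed point of the generic fibre is \emph{very smooth} if, for every finite extension $K'/K$, its restriction to $\Gal_{K'}$ is a regular point of the corresponding generic fibre for~$K'$.

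\begin{ithm}[{Bellovin--Gee, \cite[Thm.\ A, Thm.\ 3.3.3]{BG}}]\label{thm: main}
Let $(R,G_1)$ be either $(R_{\rhobar}^{\square,\tau,\bv},G)$ or $(R_{\rhobar}^{\square,\tau,\bv,\psi},\Gder)$, and suppose that $R\neq0$. Put $X=\Spec R[1/l]$ and
\[ d=\dim_E G_1+\delta_{l=p}\dim_E(\Res_{E\otimes K/E}G)/P_{\bv}. \]
\begin{enumerate}
\item $X$ is equidimensional of dimension $d$, and $R$ is equidimensional of dimension $1+d$.
\item $X$ has a regular dense open subscheme, is reduced, and is locally a complete intersection.
\item The very smooth points are Zariski dense in $X$.
\end{enumerate}
\end{ithm}

The description of the regular locus in \cite{BG} comes out of the same argument (Corollary~\ref{cor: criterion}). The global theorems of \cite{BG} are applications of Theorem~\ref{thm: main}, and we do not revisit them.

\subsection{Earlier proofs}\label{subsec: history}
For $G=\GL_n$, generic regularity and the dimension formula were proved by Kisin~\cite{Kis08} when $l=p$ and by Gee~\cite{Gee} when $l\ne p$. Very smooth points first appear, under the name ``robustly smooth'', in~\cite{BLGGT}. For general groups and $l=p$, Balaji~\cite{Bal} treated potentially crystalline deformations, and Bellovin~\cite{Bel} treated potentially semistable ones under restrictions on $G$ and~$\tau$.

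Kisin's strategy is to pass to a moduli space of Frobenius and monodromy operators $(\Phi,N)$, and to find a smooth point of this space on each component of each fibre of $(\Phi,N)\mapsto N$. For general $G$ these fibres are disconnected, and this is the main difficulty. In \cite[Thm.\ 2.3.6]{BG} the components are reached through the theory of associated cocharacters, a Levi decomposition of the centraliser of $N$ in a disconnected group, and the existence of an element of finite order on each component of the Levi factor. Booher and Patrikis~\cite{BP}, who independently proved generic regularity and the dimension formula for $l\neq p$, join an arbitrary point to a smooth one by a chain of additive and multiplicative groups. They use Jordan decompositions, an equivariant Jacobson--Morozov theorem, and a separate induction when $N=0$.

Later work concerns the moduli spaces themselves. Dat, Helm, Kurinczuk and Moss~\cite{DHKM} and Zhu~\cite{Zhu} showed that spaces of Langlands parameters over $\mathbf{Z}[1/p]$ are reduced local complete intersections, and Bertoloni Meli, Imai and Youcis~\cite{BMIY} compared Weil--Deligne parameters with $\SL_2$-parameters in families. The finiteness of the set of nilpotent orbits gives a quick proof that the space of pairs $(\Phi,N)$ is a complete intersection (see \cite[Prop.\ 2.1]{Hel}, following Helm), but that count does not give generic smoothness.

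\subsection{The argument}
We keep Kisin's strategy of moving $\Phi$ with $N$ fixed. As in \cite{BG} we use Weil--Deligne representations for all~$l$, and as in \cite{BP} we start from an arbitrary point and write $\Phi=ts$, where $t$ comes from a Jacobson--Morozov $\SL_2$ and $s$ centralises~$N$. The step that we have not found in the literature is to consider the sequence
\[ \Phi_m=\Phi z^m, \]
where $z$ is essentially a power of~$s$. The eigenvalues which control smoothness at $(\Phi_m,N)$ are geometric progressions in~$m$, and each of them is a root of unity for at most one~$m$. So almost all terms of the sequence are smooth points, and remain so over every~$K'$. On the other hand, $\Phi$ lies in the Zariski closure of every tail of the sequence. This is the whole of the density argument (Proposition~\ref{prop: density}). It needs no information about the centraliser of $N$ or its components. It does not require $\Phi$ to be semisimple, or $s$ to commute with~$t$.

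We also shorten the passage to Galois representations, by working at one closed point at a time. Framing both a Galois representation and its Weil--Deligne representation, as in the usual construction of local model diagrams, shows that the completed local rings on the two sides agree up to power series variables (Proposition~\ref{prop: comparison}). This is a form of the comparisons in \cite[\S3.3]{Kis08} and \cite[\S2]{Bel}. We need no stacks, obstruction theory or duality, and no family of $(\varphi,N)$-modules over~$R[1/l]$. The fixed determinant case, whose details are left to the reader in~\cite{BG}, is proved at the same time.

No result of \cite{BG} is used. Apart from the existence of the rings in the statement and standard algebra, our inputs are the Jacobson--Morozov theorem, Tannakian duality, and the classification of \emph{linear} Galois representations over a field by Grothendieck, Fontaine and Colmez--Fontaine (Theorem~\ref{thm: Hodge}). All of these are also inputs to~\cite{BG}.

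\subsection{Notation and conventions}
Let $q$ be the order of the residue field of~$K$, let $I_K\subset W_K\subset\Gal_K$ be the inertia and Weil groups, and fix an arithmetic Frobenius $\phi\in W_K$. Galois representations are continuous.

\subsubsection{Groups}\label{sss: groups}
Except when discussing integral points we write $G$ for~$G_E$. Gothic letters denote Lie algebras. Let $G_1$ be $G$ or $\Gder$, and let $\pi:G\to A:=G/G_1$ be the projection; if $G_1=G$ we let $\psi$ be trivial. As $A$ is commutative, a $G$-stable complement to $\fg_1$ in $\fg$ lies in $\fg^G$, which is the Lie algebra of the centre $Z$ of~$G$. Hence $ZG_1$ has finite index in~$G$.

A \emph{Weil--Deligne representation} over an $E$-algebra $C$ is a pair $(r,N)$, where $r:W_K\to G(C)$ is a homomorphism trivial on an open subgroup of $I_K$, and $N\in\fg\otimes C$ is fixed by $r(I_K)$ and satisfies $\Ad(r(\phi))N=qN$.

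The letter $B$ always denotes an Artin local $E$-algebra with residue field~$E$. If $J$ is an $E$-scheme with a chosen $E$-point (the identity, for a group), then $\wh J(B)$ is the set of $B$-points lifting that point. Recall that algebraic groups over $E$, and surjections between them, are smooth. Torsors are nonempty by definition.

\subsubsection{Fibre functors}\label{sss: Tannaka}
For $V\in\Rep G$ put $V_B=V\otimes_EB$. A \emph{fibre functor} over $B$ is an exact $E$-linear tensor functor $\eta$ from $\Rep G$ to finite free $B$-modules. A \emph{trivialisation} of $\eta$ is a tensor isomorphism from $\eta$ to $V\mapsto V_B$. By \cite[Prop.\ 2.8, Thm.\ 3.2]{DM}, the group of tensor automorphisms of $V\mapsto V_B$ is $G(B)$, and the trivialisations of any $\eta$ are the sections of a $G$-torsor over~$B$. Applied to $B[\varepsilon]$, the first statement identifies the tensor derivations of $V\mapsto V_B$ with~$\fg_B$.

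A cocharacter $\mu$ of $G$ gives gradings $V=\bigoplus V_n$, and so decreasing filtrations $F_\mu^nV=V_{\ge n}$. The parabolic subgroup attached to $\mu$ has Lie algebra~$F^0_\mu\fg$.

\subsubsection{Deformation rings}\label{sss: rings}
Let $\rho$ be a $G$-valued representation of $\Gal_K$ over a finite local $E$-algebra. Each $V\in\Rep G$ gives a linear representation~$V_\rho$, and $\rho$ is called (potentially) semistable if every $V_\rho$ is. For $l\ne p$, ``semistable'' means that inertia acts unipotently, and every $\rho$ is potentially semistable.

Suppose that $\rho$ is potentially semistable with coefficients in a field. Trivialising $V\mapsto\WD(V_\rho)$ over $\Ebar$ gives a Weil--Deligne representation $\WD(\rho)=(r,N)$, and the inertial type of $\rho$ is the conjugacy class of~$r|_{I_K}$. If $l=p$ and $\sigma:K\to\Ebar$ is a $\Q_p$-embedding, then after trivialising, the $\sigma$-part of the Hodge filtration on $D_{\mathrm{dR}}(V_\rho)$ is $F_{\mu_\sigma}$ for some cocharacter $\mu_\sigma$ \cite[IV.2.4]{SR}. The Hodge type $\bv$ is the conjugacy class of $(\mu_\sigma)_\sigma$, and
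\[ \dim(\Res_{E\otimes K/E}G)/P_\bv=\sum_\sigma\dim\fg/F^0_{\mu_\sigma}\fg. \]
It will make no difference whether classes are taken under $G$ or under~$G^\circ$. Over a finite local $E$-algebra, the types of a potentially semistable $\rho$ are those of its reduction to the residue field. (The proof of Proposition~\ref{prop: comparison} shows that the inertial action and the filtrations are then constant up to conjugacy, so this agrees with the apparently stronger definition.)

The ring $R$ is the $\cO$-flat quotient of the universal lifting ring $R^\square_{\rhobar}$ with the following property: a map from $R^\square_{\rhobar}$ to a finite local $E$-algebra factors through $R$ exactly when the corresponding $\rho$ is potentially semistable of the given types and $\pi\circ\rho=\psi$. For its existence see \cite[Prop.\ 3.0.12]{Bal}, which builds on~\cite{Kis08}, and also \cite[\S4]{BP}. We use only this defining property.

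\section{Weil--Deligne representations}

\subsection{The moduli space}\label{subsec: Y}
Fix a Weil--Deligne representation $(r_0,N_0)$ over~$E$. Put $\Phi_0=r_0(\phi)$, let $I$ be the finite group $r_0(I_K)$, and let $H$ be the centraliser of $I$ in~$G_1$. Then $\fh=\fg_1^I$, and $\Phi_0$ normalises $I$ and~$H$. The group $H^\circ$ is reductive, as is the identity component of the fixed points of any finite group acting on a reductive group in characteristic zero \cite[Thm.\ 2.1]{PY}.

\begin{defn}
Let $Y$ be the scheme-theoretic fibre over $0$ of
\[ f:\Phi_0H\times\fh\to\fh,\qquad f(\Phi,N)=\Ad(\Phi)N-qN. \]
\end{defn}

Setting $\Phi=r(\phi)$ identifies $Y$ with the space of Weil--Deligne representations $(r,N)$ such that $r|_{I_K}=r_0|_{I_K}$ and $\pi\circ r=\pi\circ r_0$. Indeed, the possible values of $r(\phi)$ for such an $r$ form the coset $\Phi_0H$. The image of $N$ in $\Lie A$ is killed by $q-1$, so $N$ automatically lies in~$\fh$.

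If $K'/K$ is finite, let $Y'$ be the scheme attached in the same way to $(r_0|_{W_{K'}},N_0)$. Restriction gives a morphism $Y\to Y'$.

\subsection{Density of smooth points}
In this subsection we extend scalars to~$\Ebar$.

\begin{defn}
A point $(\Phi,N)\in Y(\Ebar)$ is \emph{non-resonant} if no eigenvalue of $q^{-1}\Ad(\Phi)$ on $\fg/[N,\fg]$ is a root of unity.
\end{defn}

\begin{prop}\label{prop: density}
The non-resonant points are Zariski dense in $Y$.
\end{prop}

\begin{proof}
Let $(\Phi,N)\in Y(\Ebar)$. Since $N$ is conjugate to $qN$, it is nilpotent. By the Jacobson--Morozov theorem \cite[Ch.\ VIII, \S11, Prop.\ 2]{Bou} there is a homomorphism $\theta:\SL_2\to H$ whose derivative takes $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to~$N$; it is trivial if $N=0$. Write
\[ \Phi=ts,\qquad t=\theta\bigl(\diag(q^{1/2},q^{-1/2})\bigr). \]
Then $s$ fixes $N$ and normalises the finite group~$I$. Choose $n\ge1$ such that $s^n$ centralises $I$ and lies in~$ZG_1$. Dividing $s^n$ by a central element, we obtain $z\in H(\Ebar)$ with $\Ad(z)=\Ad(s)^n$. Thus $(\Phi z^m,N)$ is a point of $Y$ for every integer~$m$.

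We claim that this point is non-resonant for all but finitely many~$m$. Filter $\fg/[N,\fg]$ by the images $Q_i$ of $\ker(\ad N)^{i+1}$ for $i\geq0$, with $Q_{-1}=0$. Both $t$ and $s$ preserve the filtration, because they multiply $N$ by scalars. Decompose $\fg$ into irreducible representations of~$\SL_2$. A summand of dimension $j+1$ contributes to $\fg/[N,\fg]$ its lowest weight line, which has weight $-j$ and lies in $Q_i$ exactly when $j\le i$. So $t$ acts on $Q_i/Q_{i-1}$ as the scalar $q^{-i/2}$, and the eigenvalues of $q^{-1}\Ad(\Phi z^m)$ on $Q_i/Q_{i-1}$ are
\[ q^{-1-i/2}\,\alpha^{1+nm}, \]
where $\alpha$ runs over the eigenvalues of $s$ on this space. If one of these expressions were a root of unity for two values of~$m$, then $\alpha$ would be a root of unity, and hence so would $q^{1+i/2}$. This is absurd, and the claim follows.

Choose $m_0\geq 0$ beyond the exceptional values, and let $C$ be the Zariski closure of $\{z^m:m\ge m_0\}$ in~$H$. The chain of closed sets $C\supset zC\supset z^2C\supset\cdots$ stabilises, so $zC=C$, and therefore $1\in z^{-m_0}C=C$. Hence $(\Phi,N)$ lies in the closure of the non-resonant points $(\Phi z^m,N)$ with $m\ge m_0$.
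\end{proof}

\begin{rem}
For $G=\GL_2$ with trivial inertia, take the singular point $\Phi=\diag(q,1)$, $N=0$. With $z=\Phi$, the sequence in the proof is $\diag(q^{m+1},1)$.
\end{rem}

\begin{cor}\label{cor: Y}
The scheme $Y$ is locally a complete intersection, of pure dimension $\dim H$. It is smooth at $(\Phi,N)$ if and only if $q$ is not an eigenvalue of $\Ad(\Phi)$ on $\fh/[N,\fh]$. For every finite $K'/K$, the morphism $Y\to Y'$ takes the generic points of $Y$ into the smooth locus of~$Y'$.
\end{cor}

\begin{proof}
At a point $(\Phi,N)$ of $Y$, the derivative of $f$ along $((1+\varepsilon a)\Phi,N+\varepsilon b)$ is
\[ df(a,b)=q[a,N]+(\Ad(\Phi)-q)b\qquad(a,b\in\fh). \]
So $df$ is surjective exactly when $q$ is not an eigenvalue of $\Ad(\Phi)$ on $\fh/[N,\fh]$. A $G$-equivariant projection $\fg\to\fg_1$, followed by averaging over~$I$, exhibits this space as a $\Phi$-equivariant quotient of $\fg/[N,\fg]$. Thus $df$ is surjective at every non-resonant point.

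The open subscheme of $Y$ where $df$ is surjective is smooth of dimension $\dim H$, and it is dense by Proposition~\ref{prop: density}. Hence $Y$ has pure dimension $\dim H$. As it is cut out by $\dim H$ equations in a smooth scheme of dimension $2\dim H$, it is locally a complete intersection. It is smooth exactly where its tangent space $\ker df$ has dimension $\dim H$, that is, where $df$ is surjective.

Let $\phi'$ be an arithmetic Frobenius of $K'$, and let $q^e$ be the order of its residue field. Since $\phi$ generates a subgroup of finite index in $W_K/\ker(r_0|_{I_K})$, we have $(\phi')^k=\phi^{ek}$ in this group for some $k\geq1$. So at each point $(r,N)$ of $Y$,
\[ \bigl(q^{-e}\Ad r(\phi')\bigr)^k=\bigl(q^{-1}\Ad r(\phi)\bigr)^{ek}, \]
and restriction preserves non-resonance. The preimage of the smooth locus of $Y'$ is therefore open and dense in~$Y$, and so contains the generic points.
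\end{proof}

\subsection{Lifting trivialisations and filtrations}
We will need two consequences of Tannakian duality.

\begin{lem}\label{lem: trivialisations}
Let $\eta$ be a fibre functor over $B$. Suppose given a trivialisation of $\eta\otimes_BE$ and a trivialisation of $\eta|_{\Rep A}$, which agree on $\Rep A$ modulo~$\m_B$. Then the trivialisations of $\eta$ inducing both of them form a $\wh G_1(B)$-torsor.
\end{lem}

\begin{proof}
A $G$-torsor over $B$ is smooth, so the lifts of the first trivialisation form a $\wh G(B)$-torsor. Now use that $\wh G(B)\to\wh A(B)$ is surjective with kernel $\wh G_1(B)$.
\end{proof}

Let $\mu$ be a cocharacter of~$G$. A \emph{lift of $F_\mu$ to $B$} is a decreasing filtration $F$ of each $V_B$ by direct summands, which is functorial in~$V$, is compatible with tensor products, and reduces to $F_\mu$ modulo~$\m_B$. Let $U_\mu\subset G$ be the closed subgroup of elements $u$ with $(u-1)V_n\subset V_{<n}$ for all $V$ and~$n$. Its Lie algebra is $\fg_{<0}$, so $\dim U_\mu=\dim\fg/F^0_\mu\fg$.

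\begin{lem}\label{lem: filtrations}
The map $u\mapsto u(F_\mu\otimes B)$ is a bijection from $\wh U_\mu(B)$ to the set of lifts of $F_\mu$ to~$B$.
\end{lem}

\begin{proof}
If $F$ is a lift, then $V_B=F^nV_B\oplus(V_{<n})_B$ by Nakayama's lemma. For $v\in(V_n)_B$, let $u_V(v)$ be the unique element of $F^nV_B$ congruent to $v$ modulo $(V_{<n})_B$. This defines an automorphism $u_V$ of $V_B$ which is trivial modulo $\m_B$ and carries $F_\mu\otimes B$ to~$F$. By uniqueness, the $u_V$ are functorial and compatible with tensor products, so they come from an element of $\wh U_\mu(B)$. Any element of $\wh U_\mu(B)$ carrying $F_\mu\otimes B$ to $F$ has the property which defines the $u_V$, so there is only one.
\end{proof}

\subsection{$l$-adic and $p$-adic Hodge theory}\label{subsec: Hodge}
Here all representations are linear. Fix a finite Galois extension $L/K$, and let $\cC$ be the category of finite-dimensional $E$-representations of $\Gal_K$ which become semistable over~$L$. If $l=p$, assume that $E$ contains the images of all $\Q_p$-embeddings $L\to\Ebar$, and let $\Sigma$ be the set of $\Q_p$-embeddings $K\to E$. If $l\ne p$, let $\Sigma$ be empty.

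By a \emph{filtered Weil--Deligne module} we mean a linear Weil--Deligne representation over~$E$, trivial on~$I_L$, together with a separated and exhaustive decreasing filtration $F_\sigma$ of the underlying vector space for each $\sigma\in\Sigma$. The filtrations need not be stable under $r$ or~$N$. A sequence is exact if it is exact on every~$F^n_\sigma$. The classical theory can be stated as follows.

\begin{thm}[Grothendieck, Fontaine, Colmez--Fontaine]\label{thm: Hodge}
There is an exact, fully faithful, $E$-linear tensor functor $D$ from $\cC$ to filtered Weil--Deligne modules, whose essential image is closed under extensions. Forgetting the filtrations gives the usual functor~$\WD$. If $l=p$, then $(D,F_\sigma)$ is isomorphic, as a filtered tensor functor, to the $\sigma$-part of~$D_{\mathrm{dR}}$.
\end{thm}

\begin{proof}
If $l\ne p$, then $\WD$ is a tensor equivalence onto the category of modules on which the eigenvalues of $r(\phi)$ are $l$-adic units \cite[1.3.3, 2.3.4]{Fon2}.

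If $l=p$, then $D^L_{\mathrm{st}}$ is an exact tensor equivalence onto the weakly admissible filtered $(\varphi,N,\Gal(L/K))$-modules (\cite[\S5]{Fon1}, \cite[Thm.\ A]{CF}), and weak admissibility is preserved by extensions \cite[\S4.4]{Fon1}. It remains to translate. Let $L_0\subset L$ be the maximal unramified extension of~$\Q_p$, and fix $\sigma_0:L_0\to E$. The tensor functor $\Delta\mapsto\Delta_{\sigma_0}$ is an equivalence from unfiltered $(\varphi,N,\Gal(L/K))$-modules to Weil--Deligne representations trivial on $I_L$ \cite[Prop.\ 4.1]{BS}. A filtration on $\Delta$ consists of a filtration on the $\sigma$-part of $(L\otimes_{L_0}\Delta)^{\Gal(L/K)}$ for each $\sigma\in\Sigma$. Extend each $\sigma$ to $\tilde\sigma:L\to E$. Galois descent identifies this $\sigma$-part with $\Delta_{\tilde\sigma|L_0}$, and a fixed power of $\varphi$ identifies that with $\Delta_{\sigma_0}$. Both identifications are natural in $\Delta$ and respect tensor products.
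\end{proof}

As a tensor functor, $\WD$ commutes with restriction to a finite extension $K'/K$, provided that the monodromy operators are normalised compatibly, which we assume.

\begin{lem}\label{lem: coefficients}
Let $M,M'\in\cC$ carry actions of~$B$. Then $D(M\otimes_BM')=D(M)\otimes_BD(M')$. Moreover $M$ is $B$-free if and only if $D(M)$ is, and in that case every $F^n_\sigma D(M)$ is a direct summand of $D(M)$.
\end{lem}

\begin{proof}
The tensor product over $B$ is the quotient of the tensor product over $E$ by the images of the maps $b\otimes1-1\otimes b$, so the first claim follows from exactness. Let $\cF$ be an exact $E$-linear functor from $\cC$ to vector spaces. Taking a presentation of a finite $B$-module $P$ shows that $\cF(M\otimes_BP)=\cF(M)\otimes_BP$. Hence $\cF(M)$ is flat, or equivalently free, if $M$ is, and the converse holds when $\cF$ is faithful. Apply this to $D$ and to $D/F_\sigma^nD$.
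\end{proof}

\section{Local deformation rings}

\subsection{Completed local rings}\label{subsec: completed}
Let $x$ be a closed point of $X=\Spec R[1/l]$. Its residue field is finite over~$E$. Let $\rho_0$ be the corresponding representation, and choose $L$ over which $\rho_0$ becomes semistable.

Enlarging $E$ replaces $X$ by a finite \'etale cover, which does not affect any local property that we consider. So we may assume that $x$ is $E$-rational, that Section~\ref{subsec: Hodge} applies, and that $V\mapsto D(V_{\rho_0})$ has a trivialisation~$\iota_0$. Through $\iota_0$ we obtain a $G$-valued Weil--Deligne representation $(r_0,N_0)$ and filtrations $F_{\mu_\sigma}$ for $\sigma\in\Sigma$, and we may take the $\mu_\sigma$ to be defined over~$E$. Let $Y$ and $H$ be as in Section~\ref{subsec: Y}, with base point $y=(r_0,N_0)$. Put $U=\prod_\sigma U_{\mu_\sigma}$, so that $d=\dim G_1+\dim U$.

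The first lemma is standard; compare \cite[\S2.3]{Kis09}.

\begin{lem}\label{lem: Xhat}
$\wh X(B)$ is the set of lifts $\rho:\Gal_K\to G(B)$ of $\rho_0$ which become semistable over $L$ and satisfy $\pi\circ\rho=\psi$.
\end{lem}

\begin{proof}
Consider the directed family of subrings $B_0\subset B$ generated over $\cO$ by a lattice in~$\m_B$. They are finite local $\cO$-algebras with residue field~$\F$. By compactness, every lift of $\rho_0$ takes values in some $G(B_0)$. Every map $R^\square_{\rhobar}\to B$ lifting $x$ kills a power of $\ker x$, so it too lands in some~$B_0$. Hence such maps correspond bijectively to lifts of~$\rho_0$. By Section~\ref{sss: rings}, a map factors through $R$ exactly when $\rho$ is potentially semistable with $\pi\circ\rho=\psi$. In that case $I_L$ acts on $\WD(V_\rho)$ unipotently and through a finite quotient, hence trivially, so $\rho$ is semistable over~$L$.
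\end{proof}

Let $\rho\in\wh X(B)$. By Lemma~\ref{lem: coefficients}, $V\mapsto D(V_\rho)$ is a fibre functor over~$B$ which reduces to $V\mapsto D(V_{\rho_0})$. For $V\in\Rep A$ we have $V_\rho=V_{\rho_0}\otimes B$. A \emph{frame} for $\rho$ is a trivialisation $\iota$ of this fibre functor which lifts $\iota_0$ and equals $\iota_0\otimes B$ on $\Rep A$.

A frame transports the structure of $D(V_\rho)$ to~$V_B$. By Section~\ref{sss: Tannaka} this gives a Weil--Deligne representation $(r,N)$ over~$B$, lifting $(r_0,N_0)$, with $\pi\circ r=\pi\circ r_0$. It also gives a lift of each $F_{\mu_\sigma}$, and hence an element of $\wh U(B)$ by Lemma~\ref{lem: filtrations}. Let $T(B)$ be the set of pairs $(\rho,\iota)$, with $\iota$ a frame for~$\rho$, such that $r|_{I_K}=r_0|_{I_K}$. We have defined morphisms of functors
\[ \wh X\longleftarrow T\longrightarrow\wh Y\times\wh U. \]

\begin{prop}\label{prop: comparison}
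The left-hand morphism is an $\wh H$-torsor and the right-hand morphism is a $\wh G_1$-torsor. Consequently $T$ is pro-represented by a ring $S$ which is a power series ring in $\dim H$ variables over $\wh\cO_{X,x}$, and in $d$ variables over $\wh\cO_{Y,y}$.
\end{prop}

\begin{proof}
Fix $\rho\in\wh X(B)$. Its frames form a $\wh G_1(B)$-torsor by Lemma~\ref{lem: trivialisations}, and changing the frame conjugates~$r$. The finite group $I_K/I_L$ has $H^1(I_K/I_L,\fg_1)=0$. By induction on the length of~$B$, it follows that $r|_{I_K}$ is $\wh G_1(B)$-conjugate to $r_0|_{I_K}$. So there are frames with $r|_{I_K}=r_0|_{I_K}$, and they form a torsor under the centraliser $\wh H(B)$.

Now fix $\delta\in(\wh Y\times\wh U)(B)$. It makes each $V_B$ into a filtered Weil--Deligne module $V_\delta$ with an action of~$B$. A composition series of $B$ exhibits $V_\delta$ as an iterated extension of copies of $V_\delta\otimes_BE$, which $\iota_0$ identifies with $D(V_{\rho_0})$. By Theorem~\ref{thm: Hodge} we may therefore write $V_\delta=D(\eta(V))$, where $\eta(V)\in\cC$ carries an action of $B$ and is functorial in~$V$. By Lemma~\ref{lem: coefficients} and full faithfulness, $\eta$ is a fibre functor over~$B$, on which $\Gal_K$ acts by tensor automorphisms.

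By full faithfulness again, $\iota_0$ gives isomorphisms $\eta(V)\otimes_BE\cong V_{\rho_0}$. For $V\in\Rep A$ it also gives isomorphisms $\eta(V)\cong V_{\rho_0}\otimes B$, because $V_\delta$ is then constant. Indeed $\pi\circ r=\pi\circ r_0$, the operator $N$ acts as zero, and $U_{\mu_\sigma}$ preserves $F_{\mu_\sigma}V$ since $A$ is commutative.

A trivialisation of $\eta$ inducing these isomorphisms turns the Galois action into an element $\rho\in\wh X(B)$, and turns the identity $D(\eta(V))=V_\delta$ into a frame. So it defines a point of $T(B)$ above~$\delta$. Conversely, if $(\rho,\iota)$ lies above~$\delta$, then $\iota^{-1}:V_\delta\to D(V_\rho)$ comes from a unique isomorphism $\eta(V)\to V_\rho$, and these isomorphisms form such a trivialisation. By Lemma~\ref{lem: trivialisations}, the fibre above $\delta$ is a $\wh G_1(B)$-torsor.

Both actions are functorial in~$B$, and both groups are formally smooth. We may therefore lift the universal point of either base to $T$ compatibly modulo successive powers of the maximal ideal. So both torsors have sections, and $\wh X\times\wh H\cong T\cong\wh Y\times\wh U\times\wh G_1$.
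\end{proof}

\subsection{Generic regularity and very smooth points}
We use the following commutative algebra \cite[\S\S17, 21, 23, 32]{Mat}. Being a complete intersection is unaffected by completing a noetherian local ring or adjoining power series variables. Such a ring is Cohen--Macaulay, hence equidimensional and without embedded primes. Under a flat morphism with regular fibres, a point is regular if and only if its image is. Finally, $X$ and $Y$ are excellent. So their regular loci are open, and by Proposition~\ref{prop: comparison} the morphisms from $\Spec S$ to $X$ and to $Y$ are flat with regular fibres.

\begin{lem}\label{lem: Baire}
Let $C$ be a complete local noetherian $\cO$-flat domain with residue field~$\F$. Then $\dim C=1+\dim C[1/l]$. Given countably many nonzero elements of~$C$, there is a closed point of $\Spec C[1/l]$ at which none of them vanishes.
\end{lem}

\begin{proof}
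Extending a uniformiser of $\cO$ to a system of parameters makes $C$ a finite extension of $C_0=\cO[\![t_1,\dots,t_n]\!]$. Thus $\dim C=n+1$ and $\dim C[1/l]=n$. Each nonzero element of $C$ divides a nonzero element of~$C_0$, whose zeros in $(\m_\cO)^{\oplus n}$ form an $l$-adically closed set with empty interior. By Baire's theorem some point of $(\m_\cO)^{\oplus n}$ avoids all of these countably many sets. Take any point of $\Spec C[1/l]$ above it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $x$ be a closed point of~$X$, and use the notation of Section~\ref{subsec: completed}. By Corollary~\ref{cor: Y} and Proposition~\ref{prop: comparison}, $S$ is a complete intersection of dimension $\dim H+d$, and so $\cO_{X,x}$ is a complete intersection of dimension~$d$. Hence $X$ is locally a complete intersection of pure dimension~$d$. Since $R$ is $\cO$-flat, Lemma~\ref{lem: Baire} applies to its quotients by minimal primes, and (1) follows.

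Let $K'/K$ be finite, and let $R'$ and $X'$ be the deformation ring and generic fibre for the restricted data. Restriction defines a morphism $X\to X'$. This follows from the defining property of~$R'$, because $R$ embeds in the product of the finite local quotients of~$R[1/l]$. We claim that
\begin{equation}\tag{$*$}\label{eq: generic}
\text{every generic point of $X$ maps to a regular point of $X'$.}
\end{equation}
It is enough to treat the generic points which specialise to a given closed point~$x$, and we may enlarge~$E$. Carry out the construction of Section~\ref{subsec: completed} for both $K$ and~$K'$, with the same~$\iota_0$. The map $(\rho,\iota)\mapsto(\rho|_{\Gal_{K'}},\iota)$ gives a commutative diagram
\[
\begin{CD}
X @<<< \Spec S @>>> Y\\
@VVV @VVV @VVV\\
X' @<<< \Spec S' @>>> Y'
\end{CD}
\]
whose horizontal arrows are flat with regular fibres. As $S$ is faithfully flat over $\cO_{X,x}$, each generic point in question is the image of a generic point $\xi$ of $\Spec S$. By flatness $\xi$ maps to a generic point of~$Y$, and so by Corollary~\ref{cor: Y} to a regular point of~$Y'$. Its images in $\Spec S'$ and in $X'$ are therefore regular. This proves~\eqref{eq: generic}.

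Thus the preimage $X_{K'}^{\mathrm{reg}}\subset X$ of the regular locus of $X'$ is open and dense. Taking $K'=K$ shows that $X$ has a regular dense open subscheme. As $X$ has no embedded points it is reduced, and (2) is proved.

Finally, $K$ has only countably many finite extensions in a fixed algebraic closure. Applying Lemma~\ref{lem: Baire} to the irreducible components of $\Spec R$, we see that every nonempty open subset of $X$ contains a closed point lying in all of the $X_{K'}^{\mathrm{reg}}$. Such a point is very smooth, which proves~(3).
\end{proof}

\begin{cor}\label{cor: criterion}
Let $x$ be a closed point of~$X$, with Weil--Deligne representation $(r,N)$. Then $X$ is regular at $x$ if and only if $q$ is not an eigenvalue of $\Ad(r(\phi))$ on $\fg^{I_K}/[N,\fg^{I_K}]$. Equivalently, $H^0((\ad(r,N))^*(1))=0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop: comparison}, $X$ is regular at $x$ exactly when $Y$ is smooth at~$y$. Now apply Corollary~\ref{cor: Y}, noting that by Section~\ref{sss: groups} the space $\fg^{I_K}$ is the direct sum of $\fh$ and a space on which $G$ acts trivially. The last formulation is the dual statement: there is no nonzero $I_K$-invariant linear form on $\fg$ which kills $[N,\fg]$ and $(\Ad(r(\phi))-q)\fg$.
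\end{proof}

\begin{rem}
The criterion does not involve~$G_1$. In particular, whether a point is regular or very smooth does not depend on whether the determinant has been fixed.
\end{rem}

\end{document}
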